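\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{rema}{Remark}[section]
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{rmk}[rema]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof:}\hspace{2mm}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\rad}{{\mathfrak r}\hspace{0.3mm}}
\newcommand{\im}{{\rm Im\hspace{0.3mm}}}

\begin{document}

\title[Short Proofs for Univariate Mathieu Subspaces]
{Short Proofs for Mathieu Subspaces of Univariate Polynomial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
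Van den Essen and Zhao proved that a subspace of $k[t]$ is a Mathieu
subspace exactly when it has the same radical as the largest ideal it
contains. We first derive this from one division with remainder,
treating all nonzero elements of the radical alike. We then give a short
proof of their theorem on the operators $\p_t+\al t^{-1}-t^d$. It uses
neither valuations nor Dirichlet's theorem, and it extends to all
admissible complex $\al$. In particular, the Strong Image Conjecture
holds for all generalized Laguerre polynomials.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

Mathieu subspaces grew out of work on {\it the Jacobian Conjecture}.
Zhao \cite{GIC} introduced them, as a generalization of ideals, in order
to express {\it the Mathieu Conjecture} \cite{M} and his own
{\it Image Conjecture} in a common language. In \cite{MS} he showed that
they are characterized by their radicals when the radicals consist of
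algebraic elements.

The main theorem of van den Essen and Zhao \cite[Theorem 4.1]{EZ} gives
such a characterization for the polynomial algebra $k[t]$ over any field
$k$: a subspace $V$ is a Mathieu subspace if and only if
$\rad(V)=\rad(I_V)$, where $I_V$ is the largest ideal contained in $V$.
Their proof has two parts. For $I_V\ne 0$ it passes to $k[t]/I_V$ and
applies the theory of \cite{MS}. For $I_V=0$ it disposes of the constants
and then studies a counterexample of least degree.

The simplest proof known to us is in van den Essen's lecture notes
\cite[Section 4]{E}. Given a nonzero $a\in\rad(V)$ of degree $d$, it uses
one of two arguments. If $d=0$, then $1\in V$, and this forces $V=k[t]$.
If $d\ge1$, it uses the structure of $k[t]$ as a $k[a]$-module with basis
$1,t,\dots,t^{d-1}$, which comes from repeated division by $a$.

Our proof divides once and needs neither this module structure nor a
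separate argument for constants. The point is to lower the
{\it exponent} of $a$ rather than the {\it degree} of the multiplier.
Then it is enough that division by $a$ does not raise degrees, and this
is true for every $a\ne0$. The division identity we use already occurs in
\cite{EZ}. Descent on the exponent was used by de Bondt
\cite[Section 2]{B} for elements with $a^Nk[a]=a^{N+1}k[a]$, a condition
which no nonconstant polynomial satisfies. Since the proof in \cite{E} is
already short, the saving over it is modest.

The saving is larger for the other principal result of van den Essen and
Zhao, \cite[Theorem 6.2]{EZ}, which gives the Image Conjecture for the
Hermite polynomials and for the Laguerre polynomials with rational
parameter. Their proof constructs a linear functional, computes its
moments, specializes to a number field, extends $p$-adic valuations and
applies Dirichlet's theorem on primes in progressions. We replace these
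steps by one recurrence, read in both directions, and one linear
congruence.

The paper is arranged as follows. Section \ref{S2} contains the
definitions. In section \ref{S3} we prove the characterization (see
Theorem \ref{T3.1}). In section \ref{S4} we prove
\cite[Theorem 6.2]{EZ} and remove its rationality hypothesis (see Theorem
\ref{T4.1}). These two sections are independent of each other, and neither
uses any earlier result on Mathieu subspaces.

\section{\bf Mathieu Subspaces and Their Radicals}\label{S2}

Let $k$ be a field and $V$ a $k$-subspace of $k[t]$. We write
$\N=\{0,1,2,\dots\}$ and put $\deg 0=-\infty$. The {\it radical} of $V$ is
\[
\rad(V):=\{a\in k[t]\mid a^m\in V \text{ for all large } m\}.
\]

\begin{defi}\label{D2.1}
$V$ is a {\it Mathieu subspace} of $k[t]$ if, for every $a\in\rad(V)$ and
every $b\in k[t]$, we have $a^mb\in V$ for all large $m$.
\end{defi}

Let $I_V$ be the sum of all ideals of $k[t]$ contained in $V$. Directly
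from the definitions, $\rad(I_V)\subseteq\rad(V)$ and
\begin{align}\label{E2.1}
a\in\rad(I_V)\iff a^Nk[t]\subseteq V \text{ for some } N\in\N.
\end{align}

\section{\bf The Characterization of Mathieu Subspaces of $k[t]$}
\label{S3}

\begin{theo}[{\cite[Theorem 4.1]{EZ}}]\label{T3.1}
Let $k$ be any field. A $k$-subspace $V$ of $k[t]$ is a Mathieu subspace
if and only if $\rad(V)=\rad(I_V)$.
\end{theo}

\pf The $(\Leftarrow)$ part is immediate from Eq.\,(\ref{E2.1}).

For $(\Rightarrow)$, let $0\ne a\in\rad(V)$ and $d=\deg a$. For
$e\in\N$, Definition \ref{D2.1}, applied to the $t^i$ with $i<e$, shows
that there is a least $N_e\in\N$ such that
\[
a^mb\in V \quad\text{whenever } m\ge N_e \text{ and } \deg b<e.
\]
Suppose $N_e>N_d$, and put $m=N_e-1$. Any $b$ of degree $<e$ can be
written as $qa+r$ with $\deg q<e$ and $\deg r<d$. Since $m+1=N_e$ and
$m\ge N_d$, we get
\[
a^mb=a^{m+1}q+a^mr\in V,
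\]
against the minimality of $N_e$. So $N_e\le N_d$ for all $e$. Hence
$a^{N_d}k[t]\subseteq V$, and $a\in\rad(I_V)$.
\epfv

\begin{rmk}
The proof includes the case $d=0$. There $r=0$ and $N_0=0$, and the
conclusion reads $V=k[t]$. In general, $N_d$ is the least $N$ with
$a^N\in I_V$, because $a^N\in I_V$ implies $N_d\le N$.
\end{rmk}

\section{\bf The Strong Image Conjecture for the Hermite and Generalized
Laguerre Polynomials}\label{S4}

For a differential operator $D$ with coefficients in $\C(t)$, put
$\im'D:=\C[t]\cap D(\C[t])$. For the operators $D$ attached to the
classical orthogonal polynomials, {\it the Strong Image Conjecture}
\cite[Conjecture 5.5]{EZ} predicts that $\rad(\im'D)=\{0\}$ unless
$1\in\im'D$. The next theorem is \cite[Theorem 6.2]{EZ} when $\al\in\Q$.
We know of no earlier proof for other values of $\al$.

\begin{theo}\label{T4.1}
Let $d\in\N$ and $\al\in\C$, with $\al\notin-(1+(d+1)\N)$ and
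$(d,\al)\ne(0,0)$. Then $D=\p_t+\al t^{-1}-t^d$ satisfies
$\rad(\im'D)=\{0\}$.
\end{theo}

\begin{corol}
The Strong Image Conjecture holds for the Hermite operator $\p_t-2t$ and
for the Laguerre operators $\p_t+\al t^{-1}-1$ with any real $\al>-1$.
\end{corol}

\pf The substitution $t=x/\sqrt2$ turns the Hermite operator into
$\sqrt2(\p_x-x)$, which is the case $(d,\al)=(1,0)$. A Laguerre operator
with $\al\ne0$ is the case $d=0$. For $\al=0$ we have
$1=(\p_t-1)(-1)$, and there is nothing to prove.
\epfv

We now keep the notation of Theorem \ref{T4.1} and put $n=d+1$. The two
hypotheses of the theorem together say that
\begin{align}\label{E4.1}
j+\al\ne0 \quad\text{for all } j\in\N \text{ with } j\equiv1 \pmod n.
\end{align}

\begin{lemma}\label{L4.3}
Let $R$ be a subring of $\C$ containing $\al$, and let
$g\in R[t]\cap\im'D$ have lowest term $t^s$, where $n\mid s$. Then
$s+1+\al$ is a unit of $R$.
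\end{lemma}

\pf Write $g=\sum g_jt^j=D\big(\sum h_jt^j\big)$, with $g_j=h_j=0$ for
$j<0$. Comparing the coefficients of $t^{j-1}$ gives
\begin{align}\label{E4.2}
(j+\al)h_j-h_{j-n}=g_{j-1}\qquad(j\ge0).
\end{align}
Read downwards from large $j$, where $h_j=0$, this shows that every $h_j$
lies in $R$. Read upwards, it shows by Eq.\,(\ref{E4.1}) that $h_j=0$ for
all $j\le s$ with $j\equiv1\pmod n$. So for $j=s+1$ it becomes
$(s+1+\al)h_{s+1}=1$.
\epfv

The second lemma is standard. Only the first paragraph of its proof is
needed for the theorem as stated in \cite{EZ}.

\begin{lemma}\label{L4.4}
Let $R$ be a finitely generated subring of $\C$ and $\al\in R$. Then there
is a ring homomorphism $\varphi$ from $R$ to a field of some
characteristic $p>0$ such that $\varphi(\al)\in\F_p$.
\end{lemma}

\pf Suppose first that $\al=u/v$ with coprime integers $u,v$. Let
$\varphi$ be reduction modulo any maximal ideal of $R$. A field that is
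finitely generated as a ring is finite \cite[Chapter 7, Exercise 6]{AM},
so $\varphi(R)$ has characteristic $p>0$. From $v\varphi(\al)=u$ we get
$p\nmid v$ and $\varphi(\al)\in\F_p$.

For general $\al$ we use Schur's argument \cite{S} on prime divisors of
polynomial values. By the Nullstellensatz \cite[Corollary 7.10]{AM}, the
quotient of $\Q[R]$ by a maximal ideal is a number field. Write it as
$\Q(\theta)$, where $\theta$ is a nonzero algebraic integer with minimal
polynomial $P\in\Z[x]$. For some integer $e\ge1$, the image of $R$ lies
in $\Z[1/e][\theta]\cong\Z[1/e][x]/(P)$. Put $c=P(0)\ne0$. For a large
integer $y$, the integer $P(cey)/c$ is congruent to $1$ modulo $e$ and
has absolute value greater than $1$. Let $p$ be one of its prime factors.
Then $p\nmid e$ and $p\mid P(cey)$, so $\theta\mapsto cey$ defines a
homomorphism $\Z[1/e][\theta]\to\F_p$. Composing gives
$\varphi:R\to\F_p$.
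\epfv

\noindent\underline{\it Proof of Theorem \ref{T4.1}\,}:
Suppose $0\ne f\in\rad(\im'D)$. Since $Dh$ has degree $\deg h+d$ for
$h\ne0$, the equation $Dh=1$ would force $d=0$, $h=-1$ and $\al=0$. This
is excluded, so $f$ is not constant.

Let $g$ be the scalar multiple of $f^n(f-f(0))^n$ whose lowest
coefficient is $1$. Its lowest term is $t^s$, with $s\ge1$ and $n\mid s$.
Moreover $g\in\rad(\im'D)$, since $g^m$ is a linear combination of powers
$f^i$ with $i\ge m$.

Let $R$ be the ring generated by $\al$, $1/s$ and the coefficients of
$g$. By Lemma \ref{L4.3} applied to $g^m$, the number $sm+1+\al$ is a
unit of $R$ for all large $m$. Now take $\varphi$ and $p$ from Lemma
\ref{L4.4}. As $\varphi(s)\ne0$ and $\varphi(\al)\in\F_p$, we have
$\varphi(sm+1+\al)=0$ for all $m$ in one residue class modulo $p$. This
is a contradiction, since a unit cannot map to zero.
\epfv

\begin{rmk}
Attention to the lowest term and the passage from $f$ to a polynomial in
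$f$ come from \cite{EZ}, where the divisibility in Lemma \ref{L4.3} is
implicit in the moment computation. The use of arithmetic in such
problems is credited in \cite{EZ} and \cite{EWZ} to M.~Boyarchenko. For
the functional $t^j\mapsto j!$, van den Essen, Wright and Zhao
\cite[Proposition 4.7]{EWZ} already avoid Dirichlet's theorem. They
expand $f^p$ and use that only finitely many primes are units in a
finitely generated subring of $\C$. What we add is the direct use of
Eq.\,$($\ref{E4.2}$)$, and the observation that one fixed prime suffices:
$sm+1+\al$ need not be a prime, but only has to vanish modulo $p$.
\end{rmk}

\end{document}
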